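\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Singularity confinement as an integrability criterion\\ for quad equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the degrees of a multi-affine quad equation grow at most quadratically if its singularities are confined, in the sense that no information is lost in any lattice direction. Under an explicit non-resonance condition we also prove the converse: vanishing algebraic entropy forces confinement. The growth of such an equation is therefore either exponential or at most quadratic, and a calculation on a $4\times4$ block decides which.
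\end{abstract}

\section{Introduction}

For birational mappings of the plane, the relation between singularities and the algebraic entropy \cite{BV} is well understood. The degrees are bounded or grow linearly, quadratically or exponentially \cite{DF}. Singularity confinement does not guarantee slow growth \cite{HV}, but Mase, Willox, Ramani and Grammaticos \cite{MWRG}, building on Halburd's method \cite{Hal}, showed how the growth of a confining three point mapping can be read from its singularity patterns. They identified the lack of a structure theorem beyond dimension two as a basic obstacle to going further.

Singularity confinement was, however, discovered on an infinite dimensional system \cite{GRP}, namely a quad equation
\begin{equation}\label{quad}
Q(u_{i,j},\,u_{i+1,j},\,u_{i,j+1},\,u_{i+1,j+1})=0,\qquad (i,j)\in\mathbb{Z}^2,
\end{equation}
with $Q$ affine in each argument. Take for instance
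\begin{equation}\label{kdv}
u_{i+1,j+1}=u_{i,j}+\frac{a}{u_{i+1,j}}+\frac{b}{u_{i,j+1}}\qquad(ab\neq0).
\end{equation}
If $u_{0,0}=\eps$ is small, then $u_{1,0}\sim b/\eps$, $u_{0,1}\sim a/\eps$ and $u_{1,1}\sim(1+a/b+b/a)\,\eps$. The poles that these values create in $u_{2,1}$ and $u_{1,2}$ cancel exactly when $a=-b$, in which case \eqref{kdv} is the discrete KdV equation and its degrees grow quadratically.

Degree calculations for many such equations \cite{TGR,Via,HV2,QV} suggest two general statements: that the growth is at most quadratic unless it is exponential, and that slow growth goes together with confinement. To our knowledge neither has been proved. Roberts and Tran \cite{RT} obtain polynomial growth for a list of equations, subject to a conjecture on common factors. Mase \cite{Mase} has made Halburd's method rigorous on the lattice, and computes the degrees of a given equation from its patterns. Hu \cite{Hu} has recently shown that zero entropy implies polynomial growth for mappings in any finite dimension, but this does not cover a lattice equation.

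In this paper we prove that confinement, required in every lattice direction, implies at most quadratic growth for \emph{every} equation \eqref{quad} (Theorem \ref{T1}). The Hietarinta--Viallet phenomenon, which does occur for lattice equations of higher degree \cite{KMT}, is thus impossible here. We then prove that zero entropy, quadratic growth and confinement are equivalent for all non-resonant equations (Theorems \ref{T2} and \ref{T3}). Non-resonance is an irreducibility condition on $Q$ that is satisfied, for example, by the discrete KdV, sine-Gordon and Tzitzeica equations. No symmetry, Lax pair or multidimensional consistency is assumed.

As in \cite{Hal,Mase}, we count spontaneous occurrences of singularities. The main new ingredient is an inequality which shows that a certain $\tau$-function, attached to any quad equation, cannot have poles at confined singularities.

Section \ref{S2} contains the definitions and the main statements, and section \ref{S3} the geometric tools. We prove that confinement is sufficient in section \ref{S4} and that it is necessary in section \ref{S5}. Examples are treated in section \ref{S6}.

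\section{Confinement on the lattice}\label{S2}

Throughout, $Q(x_{00},x_{10},x_{01},x_{11})$ is an irreducible polynomial over $\C$, of degree exactly one in each variable. We regard the variables as coordinates on $\PP$ and polynomials as multihomogeneous forms, so that $\infty$ is a root whenever a degree drops. The \emph{quad} $q=(i,j)$ has corners $q+c$, with $c\in\{00,10,01,11\}$, and its \emph{time} is $|q|=i+j$.

Put $Q_c=\partial Q/\partial x_c$. If $Q=\alpha x_cx_{c'}+\beta x_c+\gamma x_{c'}+\delta$, then $Q_cQ_{c'}=\alpha Q+(\beta\gamma-\alpha\delta)$, and $\beta\gamma-\alpha\delta\ne0$ by irreducibility. On $Q=0$ we therefore have
\begin{equation}\label{biq}
\begin{aligned}
Q_{00}Q_{11}&=h_D(x_{10},x_{01}),\qquad& Q_{01}Q_{11}&=h_B(x_{00},x_{10}),\\
Q_{10}Q_{11}&=h_L(x_{00},x_{01}),& Q_{00}Q_{10}&=h_T(x_{01},x_{11}),
\end{aligned}
\end{equation}
for non-zero forms of bidegree $(2,2)$. These are the biquadratics of \cite{ABS2}.

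The generic solution of \eqref{quad} generates a field $\K$, on which the lattice translations act. This field is freely generated by the values on any one of the staircases
$$S_n=\{(i,j)\ :\ i+j=n\ \text{ or }\ n+1\}.$$
The values in a rectangle generate a subfield, which is freely generated by the values on any two adjacent sides, or on any staircase joining the top left corner to the bottom right one.

We take initial data on $S_0$. For $i+j=n\ge0$, let $d_n$ be the sum of the degrees of $u_{i,j}$ in the individual initial variables. The \emph{entropy} is $\limsup\frac1n\log d_n$. The degree used in \cite{Via} lies between $d_n/2n$ and $d_n$, and so gives the same entropy. These definitions, and those below, refer to the north-east direction. The other three directions are obtained by reflecting the equation.

Let $S$ be a set of sites with algebraically independent values. A \emph{divisor on $S$} is an irreducible hypersurface in $(\PP)^S$ whose equation involves finitely many variables; $u_s=\infty$ is allowed. We identify it with the valuation `order of vanishing' on $\C(u_S)$, and we say that a valuation $v$ of $\K$ is a divisor on $S$ if its restriction to $\C(u_S)$ is one. From now on $v$ always denotes a divisor on some $S_n$. We write $\bar u_s$ for the residue of $u_s$, which may be $\infty$, and we call $v$ \emph{trivial} on a region if it is trivial on the field generated there.

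In the usual language, one sets the equation of the divisor equal to $\eps$ and keeps all other data generic. Then $\bar u_s$ is the limit of $u_s$ as $\eps\to0$. To be a divisor on another set $S$ means that the data on $S$ again satisfy only one condition, and to first order in $\eps$. In other words, no degree of freedom has been lost.

\begin{defi}\rm
A quad is \emph{singular} for $v$ if one of $h_D,h_B,h_L$ vanishes at its residues. A \emph{basic singularity} is a divisor on $S_0$ for which the quad $(0,0)$ is singular.
\end{defi}

The basic singularities are the components of three biquadratics, so there are at most twelve.

\begin{defi}\rm
A basic singularity is \emph{confined} if it has finitely many singular quads and if, for every sufficiently large rectangle, it is a divisor on each of the four pairs of adjacent sides. It is \emph{cyclic} if it is invariant under a translation $(p,p')$ with $p+p'\neq0$. The equation is \emph{confining} if every basic singularity is confined or cyclic.
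\end{defi}

These two types correspond to the open and cyclic patterns of \cite{MWRG}. Information has to be recovered across rows and columns as well as along the diagonal. Example \ref{late} shows that this is essential.

\begin{thm}\label{T1}
If equation \eqref{quad} is confining, then $d_n=O(n^2)$. Moreover, $d_n$ is eventually a quasi-polynomial in $n$.
\end{thm}

The converse needs a hypothesis, as even linear equations can have non-confined singularities (Example \ref{res}).

\begin{defi}\rm
A value $\alpha\in\PP$ is \emph{singular} if $h_D$ vanishes on the line $x_{10}=\alpha$ or on the line $x_{01}=\alpha$. The equation is \emph{non-resonant} if, for every singular value $\alpha$, the form $Q(x_{00},x_{10},x_{01},\alpha)$ of tridegree $(1,1,1)$ is irreducible.
\end{defi}

To state a finite test, take the $u_{i,0}$ and $u_{0,j}$ $(i,j\ge0)$ as initial data. For $j=2,3,4$ we can write
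$$u_{4,j}=\frac{\alpha u_{0,j}+\beta}{\gamma u_{0,j}+\delta},$$
where $\alpha,\beta,\gamma,\delta$ are polynomials in the other data, without a common factor. Put $\Delta_j=\alpha\delta-\beta\gamma$. Define $\Delta_i'$ in the same way, from $u_{i,4}$ as a function of $u_{i,0}$.

\begin{thm}\label{T2}
For a non-resonant equation the following are equivalent.
\begin{itemize}
\item[i)] The entropy is zero.
\item[ii)] $d_n$ is eventually a quasi-polynomial of degree at most $2$.
\item[iii)] None of the six polynomials $\Delta_j,\Delta_i'$ has an irreducible factor that involves both $u_{1,0}$ and $u_{0,1}$, and no other variable except possibly $u_{0,0}$.
\end{itemize}
\end{thm}

\begin{thm}\label{T3}
Suppose that the equation is non-resonant in all four directions. Then its four entropies vanish if and only if it is confining in all four directions.
\end{thm}

\begin{remark}\rm
Consider any rational equation $x_{11}=\Phi(x_{00},x_{10},x_{01})$ with $\Phi$ of degree one in $x_{00}$. If $\Phi$ has degree $k$ in $x_{01}$, then $u_{m,1}$ has degree $k^m$ in $u_{0,1}$, and similarly for $x_{10}$. Multi-affinity is therefore itself necessary for such an equation to have zero entropy.
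\end{remark}

\section{Geometric properties of quad equations}\label{S3}

Put $p_s=\max(0,-v(u_s))$. Let $\tilde u_s$ be $u_s$ if $p_s=0$, and $1/u_s$ otherwise. For a form $E$ in the corners of a quad $q$, we write $v(E(q))\ge0$ for its order in the coordinates $\tilde u$. Rewriting $Q$ in these coordinates, we find that its partial derivatives have the orders
\begin{equation}\label{ec}
e_c=e_c(v,q)=v(Q_c)+\sum_{c'}p_{q+c'}-2p_{q+c}\ \ge0 .
\end{equation}
By \eqref{biq}, the orders of $h_D,h_B,h_L,h_T$ are respectively
$$e_{00}+e_{11},\qquad e_{01}+e_{11},\qquad e_{10}+e_{11},\qquad e_{00}+e_{10}.$$
Thus $q$ is singular if and only if some $e_c$ is positive.

Let $\deg$ denote either the degree in one variable of $S_0$ or the sum of all these degrees. We apply it to functions as well as to divisors on $S_0$, and put $\deg v=0$ if $v$ is not a divisor on $S_0$. Then $\sum_v\deg v\cdot v(f)=0$ for $f\in\K^*$, and $\sum_v\deg v\cdot p_s=\deg u_s$. For a form $E$ of multidegree $(k_c)$ in the corners $00,10,01$, we obtain the degree relations
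\begin{gather}
\sum_v\deg v\cdot v(E(q))=\sum_ck_c\deg u_{q+c},\label{degE}\\
\sum_v\deg v\cdot e_c(v,q)=\sum_{c'\ne c}\deg u_{q+c'}-\deg u_{q+c}.\label{dege}
\end{gather}
In particular $d_{n+2}\le2d_{n+1}+d_n$, so that $d_n\le3^n$.

We also need a measure of the information that has been lost on a set of sites. Let $\pi$ be a uniformizer of $v$, and let $\Omega$ be the module over the valuation ring generated by all $df/f$, $f\in\K^*$. It is free, with a basis consisting of $d\pi/\pi$ and of the differentials of all but one of the coordinates of a staircase on which $v$ is a divisor.

\begin{defi}\rm
For a finite set $S$ of sites with algebraically independent values, the \emph{defect} $A(S)\ge0$ is the order of $\bigwedge_{s\in S}d\tilde u_s$ in $\bigwedge^{|S|}\Omega$. For disjoint $S$ and $S'$ whose union has independent values, we put $A(S\,|\,S')=A(S\cup S')-A(S')$.
\end{defi}

This is the log discrepancy of $v$ with respect to $(\PP)^S$, written in terms of logarithmic forms (cf.\ \cite{Tem}).

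\begin{lemma}\label{LA}
\begin{itemize}
\item[(a)] $A(S)=0$ if and only if $v$ is trivial on $S$, and $A(S)=1$ if and only if $v$ is a divisor on $S$.
\item[(b)] $A(S\,|\,S')$ depends on $S'$ only through the field $\C(u_{S'})$, and does not decrease when this field is enlarged. In particular, $A(S\cup S')\ge A(S)+A(S')$.
\item[(c)] If $\C(u_{S'})$ contains the values at two corners of $q$, and $c,c'$ are the other two corners, then $A(q+c'\,|\,S')-A(q+c\,|\,S')=e_c-e_{c'}$.
\end{itemize}
\end{lemma}

\pf (a) Modulo $\pi$, the form $d\tilde u_s$ is the differential of the residue of $\tilde u_s$. This gives the first claim. If $v$ is a divisor on $S$, we may use its equation as a coordinate and find $A(S)=1$. Conversely, let $y_1,\dots,y_r$ be local parameters for the centre of $v$ on $(\PP)^S$. Since $dy_k=y_k\,(dy_k/y_k)$, we have $A(S)\ge\sum v(y_k)$. So $A(S)=1$ forces $r=1$ and $v(y_1)=1$.

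(b) The intersection $M$ of $\Omega$ with the $\K$-span of the $du_s$, $s\in S'$, is a direct summand that depends only on $\C(u_{S'})$. The number $A(S\,|\,S')$ is the order of $\bigwedge_Sd\tilde u_s$ in the exterior power of $\Omega/M$. It cannot decrease in a further quotient.

(c) Differentiate the equation in the coordinates $\tilde u$ and reduce modulo $M$.\qed

By (c), flipping a staircase forwards across a quad changes its defect by $e_{00}-e_{11}$. Note also that
\begin{equation}\label{zero}
A(\{q+00,\ q+10,\ q+01\})\le1\quad\Longrightarrow\quad e_{11}(v,q)=0 .
\end{equation}
Indeed, otherwise both coefficients of $Q$ as a polynomial in $x_{11}$ would vanish on a hypersurface, and $Q$ would be reducible. The same holds with $00$ and $11$ interchanged.

Consequently, a divisor on $S_n$ is a divisor on $S_{n+1}$ unless some quad of time $n$ has $e_{00}>0$. In that case we say that it is \emph{contracted}. In particular, \emph{a divisor on $S_0$ that has a singular quad of time $\ge0$ is a translate of a basic singularity}, located at the first such time.

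\section{Confinement implies quadratic growth}\label{S4}

We denote the left, bottom, right and top sides of a rectangle by $L,B,R,T$.

\begin{defi}\rm
A valuation $v$ is \emph{transparent} if it has finitely many singular quads and is a divisor on $L\cup B$, $B\cup R$ and $L\cup T$ for all sufficiently large rectangles. It is \emph{emergent} if, for some $n_0$, it is a divisor on $S_n$ exactly when $n\ge n_0$, and it has finitely many singular quads of time $\ge n_0$.
\end{defi}

Confined singularities are transparent, so Theorem \ref{T1} is a special case of the following proposition.

\begin{prop}\label{Pquad}
If every basic singularity is transparent, cyclic or emergent, then $d_n$ is eventually a quasi-polynomial of degree at most $2$.
\end{prop}

The proof rests on an inequality. For a transparent $v$, let $\sigma_D(m,n)$, $\sigma_H(m,n)$ and $\sigma_V(m,n)$ be the sums of $e_{00}-e_{11}$, $e_{01}-e_{11}$ and $e_{10}-e_{11}$, respectively, over all quads $(i,j)$ with $i<m$ and $j<n$. Define
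\begin{equation}\label{J}
\begin{aligned}
J_v(m,n)={}&\big[\sigma_D(m,n)-\sigma_V(m,n)-\sigma_H(m,n-1)\big]\\
&+\big[\sigma_D(m,n)-\sigma_V(m-1,n)-\sigma_H(m,n)\big].
\end{aligned}
\end{equation}

\begin{lemma}\label{LJ}
If $v$ is transparent, then $J_v\ge0$ everywhere. If $e_{00}+e_{11}>0$ for some quad, then $J_v>0$ at some site.
\end{lemma}

\pf Put $\kappa(S)=\max(A(S)-1,0)$. Like $A$, this function is monotone and superadditive on disjoint sets. Take $N$ large, and let $L,B,R,T$ be the sides of $[-N,N]^2$. Let $L',B',Z,P$ be the left, bottom, right and top sides of $[-N,m]\times[-N,n]$. We claim that
\begin{equation}\label{sig}
\sigma_D(m,n)=\kappa(P\cup Z),\qquad\sigma_H(m,n)=\kappa(Z),\qquad\sigma_V(m,n)=\kappa(P).
\end{equation}

By Lemma \ref{LA}(c), applied quad by quad,
$$\sigma_D=A(P\cup Z)-A(L'\cup B'),\qquad\sigma_H=A(B'\cup Z)-A(L'\cup B').$$
Now $A(L'\cup B')\le A(L\cup B)=1$. The three sets that appear here generate the same field, so their defects vanish simultaneously. Hence $\sigma_D=\kappa(P\cup Z)$ and $\sigma_H=\kappa(B'\cup Z)$.

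To remove $B'$, let $H\subset B\cup R$ consist of the bottom and right sides of $[m,N]\times[-N,N]$. Then $A(H)\le1$, and the field of $H$ contains the values on $Z$. If $A(H)=1$, then
$$A(B'\setminus Z\,|\,Z)\le A(B'\setminus Z\,|\,H)=A(B\cup R)-A(H)=0,$$
so that $\kappa(B'\cup Z)=\kappa(Z)$. If $A(H)=0$, then $\kappa(Z)=0$ and there are no singular quads with $i\ge m$. In this case $0\le\sigma_H(m,n)=\sigma_H(N,n)\le\kappa(B\cup R)=0$. This proves the second formula in \eqref{sig}. The third follows by transposition.

Let $P^-$ and $Z^-$ be $P$ and $Z$ without their common site $s=(m,n)$. Then
$$J_v(m,n)=\big[\kappa(P\cup Z)-\kappa(P)-\kappa(Z^-)\big]+\big[\kappa(P\cup Z)-\kappa(P^-)-\kappa(Z)\big],$$
and both brackets are non-negative by superadditivity.

For the last statement, let $s$ be the top right corner of a quad with $e_{00}+e_{11}>0$ that is minimal for the product order. Flipping all the other quads of the rectangle gives
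$$A\big(P^-\cup\{(m-1,n-1)\}\cup Z^-\big)=A(L'\cup B')\le1 .$$
Since $h_D$ vanishes at this quad, $A(P^-\cup Z^-)=1$. By \eqref{zero} we have $e_{11}=0$, so $A(P\cup Z)=1+e_{00}\ge2$, while $\kappa(P^-)=\kappa(Z^-)=0$.

Suppose that $J_v(m,n)=0$. Then $A(P)=A(Z)=A(P\cup Z)$, and superadditivity gives $A(P^-)=0$. But then
$$A(P\cup Z)=1+A(s\,|\,P^-\cup Z^-)\ge1+A(s\,|\,P^-)=1+A(P),$$
which is a contradiction.\qed

\noindent{\it Proof of Proposition \ref{Pquad}:} In this proof $\deg$ is the sum of the partial degrees. Let $\mathcal T$ be the set of translates of transparent basic singularities all of whose singular quads have time $\ge1$. These are divisors on $S_0$. Let $\mathcal N$ be the set of all other divisors on $S_0$ that have a singular quad of time $\ge0$.

The translation $(1,-1)$ acts freely on $\mathcal N$ and preserves degrees. There are only finitely many orbits. Indeed, a cyclic singularity has finitely many translates modulo $(1,-1)$, and in the other two cases only finitely many shifts in time produce elements of $\mathcal N$. Furthermore, for $v\in\mathcal N$ the sum of all $e_c(v,q)$ with $|q|=n$ is finite and eventually periodic in $n$. Hence there is a constant $C$ such that
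\begin{equation}\label{Nbound}
\sum_{v\in\mathcal N}\deg v\,\sum_ce_c(v,q)\le C\qquad(|q|\ge0).
\end{equation}

We now introduce the functions
$$\Lambda_q=\frac{Q_{00}^2}{Q_{10}Q_{01}}(q)\cdot\frac{Q_{11}}{Q_{10}}\big(q-(1,0)\big)\cdot\frac{Q_{11}}{Q_{01}}\big(q-(0,1)\big),\qquad
\tau_{m,n}=\prod_{\substack{i<m,\ j<n\\ i+j\ge1}}\Lambda_{(i,j)} .$$
Essentially, $\Lambda_q$ is a product of two Laplace invariants of the linearised equation (cf.\ \cite{AS}). When \eqref{ec} is substituted, the pole orders cancel, and we obtain
$$v(\Lambda_q)=(2e_{00}-e_{10}-e_{01})(q)-(e_{10}-e_{11})\big(q-(1,0)\big)-(e_{01}-e_{11})\big(q-(0,1)\big).$$
Thus $v(\tau_{m,n})=J_v(m,n)$ for $v\in\mathcal T$, and $v(\tau_{m,n})=0$ for divisors on $S_0$ outside $\mathcal T\cup\mathcal N$. Since $\tau_{m,n}$ has as many zeros as poles, \eqref{Nbound} gives
\begin{equation}\label{count}
\sum_{v\in\mathcal T}\deg v\cdot J_v(m,n)=-\sum_{v\in\mathcal N}\deg v\cdot v(\tau_{m,n})=O\big((m+n)^2\big).
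\end{equation}

By Lemma \ref{LJ}, every term on the left is non-negative. Suppose that $v\in\mathcal T$ has $e_{00}+e_{11}>0$ at a quad $q$ of time $n$. Then $J_v\ge1$ at some site within a bounded distance of $q$, and so $\deg v=O(n^2)$. For a given $q$, the number of such $v$ and their orders $e_c$ are bounded. Therefore, by \eqref{dege} and \eqref{Nbound},
$$4d_{n+1}=\sum_v\deg v\cdot(e_{00}+e_{11})(v,q)=O(n^2).$$

It remains to obtain a recurrence, which is done as in Halburd's method. Represent each translation class in $\mathcal T$ by a basic singularity $\beta$ whose first singular time is $0$. Let $z_\beta(n)$ be the degree of its translate by $q$, where $|q|=n$, and apply \eqref{degE} to the equation of $\beta$ at $q$. Among the divisors whose first singular time is $n$, only this translate contributes, and it does so with multiplicity one.

Hence $z_\beta(n)$ is a fixed linear combination of $d_n$, $d_{n+1}$ and boundedly many earlier values $z_{\beta'}(n-k)$, plus an eventually periodic term coming from $\mathcal N$. Relation \eqref{dege} for $c=11$ expresses $d_{n+2}$ in a similar way. So $\sum d_nx^n$ is rational. As the $d_n$ are integers and are $O(n^2)$, the theorems of Fatou and Kronecker show that its poles are roots of unity, of multiplicity at most $3$.\qed

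\section{Zero entropy implies confinement}\label{S5}

In this section the equation is non-resonant. This condition is invariant under transposition, so every statement about rows also holds for columns.

\begin{defi}\rm
A divisor $w$ on $S_0$ is \emph{spontaneous} if its equation $E(u_{0,0},u_{1,0},u_{0,1})$ involves no other variables, and does involve both $u_{1,0}$ and $u_{0,1}$.
\end{defi}

Such a $w$ is also the divisor $E=0$ on the cross formed by row $0$ and column $0$. To see this, note that $w$ is the $E$-adic valuation of $F(u_{1,0})$, where $F$ is generated by the other variables of $S_0$. We may therefore replace the generators that lie in the quadrant $i\le0\le j$ by the values on its two boundary half-lines. We then do the same in the opposite quadrant, using $u_{0,1}$.

It follows that $w$ is trivial on the half-planes $i\le0$ and $j\le0$, and that all its singular quads have $i,j\ge0$. We define its \emph{row sums} and \emph{column sums} as
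$$\sum_i(e_{01}-e_{11})(w,(i,j))\qquad\text{and}\qquad\sum_j(e_{10}-e_{11})(w,(i,j)).$$
They are finite by Lemma \ref{Lcone} below. Theorems \ref{T2} and \ref{T3} will follow from the next two propositions.

\begin{prop}\label{Prow}
If the entropy is zero, then all row and column sums of every spontaneous divisor vanish.
\end{prop}

\begin{prop}\label{Pclass}
If every spontaneous divisor is transparent, then every basic singularity is transparent, cyclic or emergent. Those that are contracted at some time are transparent.
\end{prop}

We first need some lemmas on the propagation of a singularity along a row.

\subsection{Propagation along a row}

Consider irreducible curves in $\PP\times\PP$ on which the first coordinate is non-constant. We write $C\to C'$ if $Q=0$ whenever $(x_{00},x_{01})\in C$ and $(x_{10},x_{11})\in C'$. By a \emph{graph} we mean the graph of a M\"obius transformation.

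\begin{lemma}\label{Lchain}
If $C_1\to C_2\to C_3\to C_4$, then the four curves are one and the same graph.
\end{lemma}

\pf For generic $x_{00},x_{10}$, the equation is an invertible M\"obius relation between $x_{01}$ and $x_{11}$. So a curve has at most one successor and one predecessor. If $C\to C'$, then each of the two curves lies in a curve of bidegree $(1,1)$. It is therefore a graph, or a line on which the second coordinate equals a constant $\alpha$.

Such a line cannot have both a successor and a predecessor. If it has a successor, then $Q_{00}$ vanishes on the product of the two curves, so $h_D(x_{10},\alpha)\equiv0$ and $\alpha$ is singular. If it has a predecessor, then $Q(x_{00},x_{10},x_{01},\alpha)$ has a factor that is independent of $x_{10}$. Together these contradict non-resonance. Hence $C_2$ and $C_3$ are graphs.

View $Q$ as a bilinear form on $\C^4\times\C^4$, via the Segre embeddings of the pairs $(x_{00},x_{01})$ and $(x_{10},x_{11})$. The graphs $C_2$ and $C_3$ span orthogonal three-dimensional subspaces, so $Q$ has rank $2$:
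$$Q=f_1(x_{00},x_{01})\,g_2(x_{10},x_{11})-f_2(x_{00},x_{01})\,g_1(x_{10},x_{11}).$$
Then $C\to C'$ if and only if $f_1/f_2$ on $C$ and $g_1/g_2$ on $C'$ are equal to the same constant. Thus $C_2$ and $C_3$ belong to both pencils $\langle f_1,f_2\rangle$ and $\langle g_1,g_2\rangle$.

If $C_2\ne C_3$, the two pencils coincide. A reducible member then contains a line of the above type which has both a successor and a predecessor, and this is impossible. So $C_2=C_3$, and uniqueness gives the result.\qed

Fix a valuation and two consecutive rows, with residues $a_i=\bar u_{i,j}$ and $b_i=\bar u_{i,j+1}$. Suppose that the $a_i$ are algebraically independent for $i$ in some interval. There, $b_i$ and $b_{i+1}$ are related by an invertible M\"obius map with coefficients in $\C(a_i,a_{i+1})$. We say that $i$ is \emph{tied} if $(a_i,b_i)$ lies on a curve $C_i$ defined over $\C$. If $i$ and $i+1$ are both tied, then $C_i\to C_{i+1}$. We obtain two rules.
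\begin{itemize}
\item[(R1)] If four consecutive indices are tied, then all indices in the interval are tied, to one and the same graph.
\item[(R2)] If $i$ is not tied and $a_{i+1}$ is transcendental over $\C(a_i,b_i)$, then $i+1$ is not tied, and $b_{i+1}$ is an invertible M\"obius function of $a_{i+1}$ over $\C(a_i,b_i)$.
\end{itemize}
The first follows from Lemma \ref{Lchain}. The second holds because three corners of the quad have independent residues.

\begin{lemma}\label{Lcone}
Let $v$ be a divisor on $S_0$ whose equation involves only $u_{0,0},u_{1,0},u_{0,1}$, and let $q=(i,j)$ with $j\ge0$ and $i\ge4j+10$. Then $q$ is not singular, and $v(E(q))=0$ for the equation $E$ of any spontaneous divisor.
\end{lemma}

\pf Let $\K_1$ be generated by the variables of $S_0$ with first index $\le1$. Put $\K_i=\K_1(u_{2,-1},\dots,u_{i,-1})$, and let $F_i$ be its residue field. The residues $\bar u_{2,-1},\bar u_{3,-1},\dots$ are independent over $F_1$. So $F_i=F_{i-1}(\bar u_{i,-1})$ is a transcendental extension, and $\bar u_{i,j}\in\PP(F_i)$ for $i\ge1$, $j\ge-1$.

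We claim that $\bar u_{i,j}$ generates $F_i$ over $F_{i-1}$ when $i\ge4j+6$. This is true for $j=-1$. Suppose that it holds in row $j$ for $i\ge M$. If $M,\dots,M+3$ are all tied, it holds in row $j+1$ for $i\ge M$, by (R1). Otherwise it holds there for $i\ge M+4$, by (R2). This proves the claim.

For $i\ge4j+10$, both horizontal edges of $q$ thus have independent residues. So $h_B$ and $h_T$ have order zero, and all $e_c$ vanish. Moreover, $a_i$ is non-constant and $a_{i+1}$ is transcendental over $\C(a_i,b_i)$. An irreducible form that involves $x_{10}$ cannot vanish at such a point.\qed

For $m,j\ge0$ put
$$\rho_v(m,j)=\sum_{0\le i<m}(e_{01}-e_{11})(v,(i,j)).$$
Let $H$ be a free set of generators for a rectangle $[0,N]\times[0,j]$ with $N\ge m$. By Lemma \ref{LA}(c),
\begin{equation}\label{rho}
\rho_v(m,j)=A\big((m,j+1)\,|\,H\big)-A\big((0,j+1)\,|\,H\big).
\end{equation}
Suppose that $A(L\cup B)\le1$ for all rectangles with bottom left corner $(0,0)$. Then $\rho_v\ge0$. Indeed, either $v$ is trivial on $H$, in which case $h_B$ has order zero along row $j$ and $\rho_v=0$, or the last term in \eqref{rho} vanishes.

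\begin{lemma}\label{Lblock}
For a spontaneous divisor $w$ with equation $E$, the following are equivalent.
\begin{itemize}
\item[(a)] All its row and column sums vanish.
\item[(b)] $E$ divides none of the six polynomials $\Delta_j,\Delta_i'$.
\end{itemize}
If they hold, then $w$ is transparent and its singular quads satisfy $0\le i,j\le3$.
\end{lemma}

\pf Consider rows $0$ and $1$. The index $0$ is not tied. By (R1), one of $1,\dots,4$ is not tied either, and by (R2) this is true of $4$. So $w$ is trivial on $W_1$, where $W_j=[4,\infty)\times[0,j]$.

For $j\ge1$ the last term in \eqref{rho} is zero, since $E$ does not involve $u_{0,j+1}$. This has two consequences. First, differentiating $u_{4,j+1}$ with respect to $u_{0,j+1}$ gives $\rho_w(4,j)=w(\Delta_{j+1})$ for $j=1,2,3$. Second, by Lemma \ref{LA}(b), if $w$ is trivial on $W_j$ and $\rho_w(4,j)=0$, then $w$ is trivial on $W_{j+1}$. Note also that, when $w$ is trivial on $W_j$, the $j$th row sum equals $\rho_w(4,j)$.

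If (a) holds, induction on $j$ now gives $\rho_w(4,j)=0$ for all $j\ge1$. The same is true for columns, and (b) follows.

If (b) holds, then $w$ is trivial on $W_4$ and, by transposition, on $[0,4]\times[4,\infty)$. Hence $\rho_w(4,j)=0$ for $j\ge4$ as well, and $w$ is trivial on every $W_j$. The same is true for columns. So all singular quads lie in the stated block, and (a) holds. Finally, $A(L\cup B)=1$ for large rectangles, and Lemma \ref{LA}(c) together with (a) gives $A(B\cup R)=A(L\cup T)=1$.\qed

\subsection{Proofs of the propositions}

\noindent{\it Proof of Proposition \ref{Prow}:} In this proof $\deg$ is the degree in the single variable $t=u_{0,0}$. Put $d(m,n)=\deg u_{m,n}$ for $m+n\ge0$. This number vanishes unless $(m,n)=(0,0)$ or $m,n\ge1$, and $d(m,1)=1$ for $m\ge1$. As the entropy is zero, the series
$$G=\sum_{m,n\ge0}d(m,n)\,x^my^n$$
converges for $0<x,y<1$. For fixed $y$, it tends to infinity as $x\to1$.

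Let $w$ be spontaneous, with equation $E$. For $q=(m,n)$ with $m,n\ge0$, its translate $w+q$ is a divisor on $S_0$. We denote the degree of this translate by $z(m,n)$.

\emph{Step 1: the singularity $w$ occurs often.} By \eqref{degE}, and because $E$ involves $x_{01}$,
\begin{equation}\label{many}
z(m,n)+\sum_{v\ne w+q}\deg v\cdot v(E(q))\ \ge\ d(m,n+1).
\end{equation}
Consider a $v$ that contributes to the sum. It is not a divisor on $S_{|q|}$, since it would then equal $w+q$. Hence $v=\beta+q'$, where $\beta$ is a basic singularity and $q'=(m',n')$ has $0\le|q'|<|q|$.

We claim that the equation of $v$ on $S_{|q'|}$ involves only sites in rows $\le n$. Put $i_0=|q'|-n$, so that $i_0<m$. The corners $00,10,01$ of $q$ are functions of $u_{i_0,n+1}$ and of the variables of $S_{|q'|}$ in rows $\le n$. The equation can therefore involve only these variables.

Suppose that it involves $u_{i_0,n+1}$. Then the residues $a_i$ $(i\ge i_0)$ in row $n$ are independent, and $b_{i_0}$ is algebraic over $\C(a_{i_0},a_{i_0+1})$ or infinite. It follows that $a_{m+1}$ is transcendental over $\C(a_m,b_m)$. So $v(E(q))=0$, a contradiction. This proves the claim.

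In particular $k=n-n'\ge0$. We also have $-1\le m-m'<4k+10$. The first inequality holds because the corners of $q$ must depend on those of $q'$, and the second is Lemma \ref{Lcone}. From $d_l\le3^l$ we get $v(E(q))\le C^{k+1}$ for a constant $C$. By \eqref{degE}, $\deg v$ is at most twice the sum of the $d(s)$ over the sites $s$ involved in its equation. These sites are corners of $q'$, and they lie in rows $\le n$.

Now multiply \eqref{many} by $x^my^n$, with $\frac12\le x<1$, and sum over $m,n\ge0$. For a larger constant $C$ we obtain
$$\sum z(m,n)\,x^my^n\ \ge\ \frac{G-1}{y}-G\sum_{k\ge0}C^{k+1}y^{\max(k-1,0)} .$$
The last series remains bounded as $y\to0$. We can therefore fix $y>0$ so small that, for all $x$ close to $1$,
\begin{equation}\label{dense}
\sum z(m,n)\,x^my^n\ \ge\ G .
\end{equation}

\emph{Step 2: a non-zero row sum makes it rare.} A divisor $v$ that involves $t$ is trivial on the field generated by the other variables of $S_0$. This field contains the $u_{i,0}$ and $u_{0,j}$ with $i,j\ge1$. By Lemma \ref{LA}(b), $A(L\cup B)\le1$ for all rectangles with corner $(0,0)$, and so $\rho_v\ge0$. Summing \eqref{dege} along a row gives
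\begin{equation}\label{rowdeg}
\sum_v\deg v\cdot\rho_v(m,j)=2d(m,j+1).
\end{equation}

The row sums of $w$ are non-negative too. Suppose that the one in row $r$ is positive, and that the singular quads of $w$ in this row have $i<M$. The translates $w+(i,n)$ with $0\le i\le m-M$ are distinct, and each of them has $\rho(m,n+r)\ge1$. By \eqref{rowdeg},
$$2d(m,n+r+1)\ \ge\ \sum_{i=0}^{m-M}z(i,n).$$
Summing over $m,n$ and using \eqref{dense}, we find
$$2G\ \ge\ \frac{x^My^{r+1}}{1-x}\,G .$$
This is false for $x$ close to $1$. Hence all row sums vanish, and by transposition so do the column sums.\qed

\noindent{\it Proof of Proposition \ref{Pclass}:} Let $v$ be a basic singularity. Suppose first that it is contracted at some time $n$. It is then a component of $h_D$ at a quad of time $n$. If this component is not a coordinate line, $v$ is a translate of a spontaneous divisor.

Otherwise $v$ is given by $u_s=\alpha$, where $s$ has time $n+1$ and $\alpha$ is a singular value. At the quads of time $n-1$, $h_D$ has order zero, so $v$ is also a divisor on $S_{n-1}$. There its equation is $Q(x_{00},x_{10},x_{01},\alpha)=0$, which is irreducible by non-resonance. Again $v$ is a translate of a spontaneous divisor. In both cases it is transparent.

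If $v$ is never contracted, the set of $n$ for which it is a divisor on $S_n$ is either $\mathbb Z$ or a half-line $n\ge n_0$. If $v$ is singular at infinitely many of these times, then the same basic singularity appears at two different times, and $v$ is cyclic. If not, and the set is a half-line, then $v$ is emergent.

It remains to exclude the case where $v$ is a divisor on every $S_n$ and has finitely many singular quads. By \eqref{zero} we then have $e_{00}=e_{11}=0$ everywhere, so every finite staircase has defect at most $1$. After transposing and translating, we may assume that $e_{01}>0$ at the quad $(0,0)$, and that $e_{01}=0$ in all rows $j<0$. Put $\eta_j=(\bar u_{0,j},\bar u_{1,j})$. The pair $\eta_0$ is algebraically dependent.

Suppose that $\eta_j$ is dependent for all $j\le0$. As the defects are at most $1$, each $\eta_j$ is the generic point of a curve $Z_j$, and $Q$ vanishes on $Z_j\times Z_{j+1}$. For $j<0$, $h_B$ does not vanish on $Z_j$, and so $Z_{j+1}$ is a graph. The transpose of Lemma \ref{Lchain} gives $Z_0=Z_{-1}$. This is absurd, because $h_B$ vanishes on $Z_0$.

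Hence there is a $j<0$ such that $\eta_j$ is independent and $\eta_{j+1}$ is dependent. On the corners $00,10,01$ of the quad $(0,j)$, the valuation $v$ is then a divisor whose equation involves $u_{0,j+1}$. Let $H$ be any segment of row $j$ containing these two lower corners. Since $e_{01}=e_{11}=0$ in that row, Lemma \ref{LA}(c) shows that $H\cup\{(0,j+1)\}$ has the same defect as a staircase. So $v$ is a divisor on this set, with the same equation, and the residues $a_i$ in row $j$ are all independent.

Not all indices $i\le0$ can be tied, since by (R1) the pair $\eta_{j+1}$ would then be independent. Let $i\le0$ be the largest index that is not tied. Then $a_i,a_{i+1},b_i$ are dependent, and their relation involves both $a_{i+1}$ and $b_i$. So $v$ is a translate of a spontaneous divisor, and is transparent. The sum of $e_{01}-e_{11}$ over all quads must then be $A(B\cup R)-A(L\cup B)=0$. But this sum is positive, which is a contradiction.\qed

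\noindent{\it Proof of Theorem \ref{T2}:} Proposition \ref{Prow} and Lemma \ref{Lblock} show that i) implies iii). If iii) holds, every spontaneous divisor is transparent by Lemma \ref{Lblock}, and ii) follows from Propositions \ref{Pclass} and \ref{Pquad}. Clearly ii) implies i).\qed

\noindent{\it Proof of Theorem \ref{T3}:} One implication is Theorem \ref{T1}. Suppose that the four entropies vanish, so that Proposition \ref{Pclass} applies in each direction. By symmetry it suffices to consider a basic singularity $v$ for the north-east direction.

Suppose that $v$ is transparent. It has finitely many singular quads and is a divisor on $B\cup R$ for large rectangles. So it is a divisor on all sufficiently early staircases of the north-west evolution, and hence a translate of a basic singularity for that direction. As such, it is neither cyclic nor emergent, and it must be transparent. This means that it is also a divisor on $R\cup T$. Thus $v$ is confined.

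If $v$ were emergent, it would be contracted in the south-west direction. It would then be transparent for that direction, and so confined by the argument just given. But a confined singularity is a divisor on $S_n$ for all $n\ll0$, which is a contradiction.\qed

\section{Singularity patterns and integrability}\label{S6}

\begin{example}\rm
Non-resonance holds automatically if the diagonal biquadratics contain no coordinate lines. This is the case for a generic $Q$, for the equations Q1--Q4 and H1--H3 of \cite{ABS} with generic parameters, and for the discrete sine-Gordon equation.

For the discrete KdV equation, the only singular value is $0$ for one diagonal and $\infty$ for the other. For the Tzitzeica equation \cite{Adler},
$$x_{00}x_{11}(c^{-1}x_{10}x_{01}-x_{10}-x_{01})+x_{00}+x_{11}-c=0\qquad(c^2\ne0,1),$$
the singular values are $\infty$ and $0$, respectively. In each case, substituting the value gives an irreducible form. All these equations are therefore non-resonant in all four directions.
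\end{example}

\begin{example}\label{fam}\rm
We determine the members of zero entropy in the family
\begin{equation}\label{family}
x_{11}=k\,x_{00}+\frac a{x_{10}}+\frac b{x_{01}}+\frac c{x_{10}x_{01}}\qquad(k\ne0;\ \ c\ne0\text{ or }ab\ne0).
\end{equation}
Here $h_D=-kx_{10}^2x_{01}^2$, $h_B=x_{10}(bx_{10}+c)$ and $h_L=x_{01}(ax_{01}+c)$. The only singular value is $0$, and the equation is non-resonant.

Take $u_{0,0}=\eps$, with generic data $r_i=u_{i,-1}$ and $l_j=u_{-1,j}$ for $i,j\ge0$. This is a translate of a spontaneous divisor. Put $\beta=b+c/r_1$, $\alpha=a+c/l_1$ and $\mu=k+a/\beta+b/\alpha$. Then
$$u_{1,0}\sim\beta/\eps,\qquad u_{0,1}\sim\alpha/\eps,\qquad u_{1,1}=\mu\eps+O(\eps^2),\qquad\bar u_{2,0}=kr_1+a/r_2 .$$
The edges of row $0$ beyond $(2,0)$ have non-constant residues that depend on new data $r_i$, and $h_B$ does not vanish there. By \eqref{rho}, the sum for this row can only vanish if $u_{2,1}$ has no pole. This is the condition
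$$k\beta\mu+b+\frac c{kr_1+a/r_2}=0,$$
which must hold identically in $r_1,r_2,l_1$. Its solutions are
\begin{equation}\label{cases}
a=b=0,\quad k^3=-1,\qquad\text{and}\qquad c=0,\quad k\in\{-a/b,\,-b/a\}.
\end{equation}
By Proposition \ref{Prow}, all other members of the family have positive entropy.

In the cases \eqref{cases}, a quad can only be singular if one of its residues is $0$ or $\infty$. The residue $\bar u_{2,1}$ depends on $l_1$, through the term $l_1$ in the first case and $k^2b^3/(a^2l_1)$ in the second. The residue $\bar u_{1,2}$ is finite. It depends on $l_2$, through a non-zero multiple of $1/(l_1l_2)$ in the first case and through $b/(kl_1+b/l_2)$ in the second.

Proceeding row by row, we see that the only constant residues are those of the pattern
$$\begin{matrix}\infty&0\\0&\infty\end{matrix}$$
and that each $l_j$ $(j\ge1)$ passes through its row. The same holds for columns, so the singularity is transparent. The remaining basic singularities are of the form $u_s=\infty$. They are never contracted, and are invariant under the translation $(1,1)$.

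Proposition \ref{Pquad} now gives $d_n=O(n^2)$ in all the cases \eqref{cases}. Besides the discrete KdV equation, these include the Mikhailov--Xenitidis equation $(x_{00}+x_{11})x_{10}x_{01}+1=0$, whose growth was treated conditionally in \cite{RT}.
\end{example}

\begin{example}\label{late}\rm
Take equation \eqref{kdv} with $a/b+b/a=-3/2$. The singularity $u_{0,0}=\eps$ now gives
$$u_{1,1}\sim-\eps/2,\qquad u_{2,1}\sim-b/\eps,\qquad u_{1,2}\sim-a/\eps,\qquad u_{2,2}\sim\eps,$$
after which the poles in $u_{3,2}$ and $u_{2,3}$ cancel. All other residues are non-constant. By \eqref{ec} we have $e_{00}-e_{11}=2(p_{q+11}-p_q)$, and the sum of this quantity over all quads is zero. The singularity is therefore a divisor on all late staircases.

A test that follows only the diagonal evolution would thus accept this late confinement. However, the sum for row $0$ does not vanish, and the entropy is positive by Example \ref{fam}.
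\end{example}

\begin{example}\label{res}\rm
The equation $x_{11}=x_{10}+x_{01}-x_{00}$ has $d_n=2n-1$ for $n\ge1$. Its basic singularity $u_{1,0}=\infty$ fills the quadrant $i\ge1$, $j\ge0$ with poles, and is neither confined nor cyclic. This equation is resonant, which shows that the hypothesis in Theorem \ref{T3} cannot simply be dropped.
\end{example}

\section{Conclusion}

For multi-affine quad equations, singularity confinement in all lattice directions is a sufficient integrability criterion. For non-resonant equations it is also necessary. In that class there is no growth between quadratic and exponential, the spontaneous singularities of an integrable equation fit in a $4\times4$ block, and the vanishing of the entropy can be decided by factoring six polynomials.

The main limitation is that the converse does not cover resonant equations. These include the linear equations, but also the discrete Lotka--Volterra equation $x_{11}(1+x_{01})=x_{00}(1+x_{10})$. For such equations a singularity can fill an entire sector of the lattice, so that estimate \eqref{Nbound} is not available. We have not proved that zero entropy implies quadratic growth in that case, although we know of no counterexample.

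We have also restricted ourselves to autonomous scalar equations. Lemma \ref{LJ} does not use translation invariance, and may therefore be of use for deautonomised equations as well. Finally, condition iii) of Theorem \ref{T2} reduces the classification of the non-resonant integrable equations to a finite algebraic problem in the sixteen coefficients of $Q$. We have not carried out this classification.

\end{document}
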